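# A quantum snake graph formula for generalized cluster algebras from orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banaian and Kelley gave a snake graph formula for the cluster variables of the generalized cluster algebra of an unpunctured orbifold. We prove a quantum version for all tagged arcs and all tagged triangulations of an orbifold, with or without punctures or boundary. The frozen variables are arbitrary, and the middle coefficients $h_o$ of the exchange trinomials may be indeterminates. The power of $q$ in each term is given in closed form. It follows that all quantum Laurent coefficients lie in $\mathbb Z_{\ge0}[q^{\pm1/2}][h_o]$.

## 1. Introduction

In the generalized cluster algebra of an orbifold [CS], an orbifold point $o$ of order $p$ has exchange polynomial $1+h_ou+u^2$, where $h_o=2\cos(\pi/p)$. Extending [MSW1], Banaian and Kelley [BK, Theorem 1.1] expanded each cluster variable of an unpunctured orbifold as a sum over perfect matchings of a snake graph. The strongest related results that we know are the following.

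* **Commutative algebras.** Banaian, Kang, Kelley, Kantarcı Oğuz and Yıldırım [BKKOY] extended the formula to punctured orbifolds, excluding doubly notched arcs on closed orbifolds with two punctures. Burcroff, Lee and Mou [BLM] proved positivity for all commutative generalized cluster algebras.
* **Quantum algebras with binomial relations.** Huang [H1, H2] proved expansion formulas and positivity for the orbifolds of [FeST], with arbitrary coefficients and quantization. Positivity is also known in the skew-symmetric case [D] and in rank three [T].
* **Quantum algebras with trinomial relations.** These were defined in [BCDX1], and the Kronecker type was treated in [BCDX2]. Berenstein, Huang and Retakh [BHR] gave noncommutative expansions on orbifolds, with boundary arcs as frozen variables. They obtain quantum expansions from these when there are neither ordinary punctures nor the fold points defined below. Algebras with both trinomials and fold points arise as skein algebras [HW].

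**What is new.** Theorem 1 is a positive expansion formula for the generalized *quantum* cluster algebra of any orbifold. It allows trinomials, fold points, punctures, notched arcs and arbitrary frozen variables simultaneously, and excludes no arcs. For $q=1$ it recovers [BK, Theorem 1.1] and covers the cluster variables treated in [BKKOY], as well as the case excluded there. For $h_o=0$ it covers the algebras of [H1, H2]. We do not treat closed curves or self-crossing arcs.

We regard an orbifold point as a puncture, with $h_o=z+z^{-1}$; compare [BK, §15]. Positivity for punctured surfaces does not imply our result, because it only concerns coefficients in $z^{\pm1}$. For example, $z^2+z^{-2}=h_o^2-2$ is negative for $p=2,3$.

We replace an arc by a spiralling curve, as in [FT], and sum over the finite order ideals of a possibly infinite fence poset. One local computation shows that this sum transforms correctly under flips. Dividing out one geometric series for each notched end leaves a finite positive sum, whose index set is modelled by the posets of [KY, PRS]. Ordering crossings along the curve to produce powers of $q$ is in the spirit of [BW, H1]. The proof uses no earlier expansion formula or positivity theorem.

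## 2. The theorem

We write $[x]_+=\max(x,0)$, entrywise for vectors, and $\mathbf 1(\cdot)$ for an indicator.

### 2.1 Orbifolds

Let $\Sigma$ be a connected oriented marked surface as in [FST]. Thus $\Sigma$ is not a sphere with at most three punctures, a monogon with at most one puncture, or an unpunctured digon or triangle. We recall some facts from [FST, §§7, 9].

A self-folded triangle of an ideal triangulation $T^\circ$ has a *radius* $\rho$ and a *loop* $\ell$, and it *encloses* a puncture. We view $T^\circ$ as a tagged triangulation by reading $\ell$ as $\rho$ notched at the enclosed puncture. We call these two tagged arcs *twins*.

Every tagged triangulation is obtained from a unique $T^\circ$ by changing all tags at a set $\Pi$ of punctures. The set $\Pi$ is unique up to adding or removing enclosed punctures, which exchanges the corresponding twins. Given an arc $k$, we may therefore choose $\Pi$ so that $k$ is not a radius. The flip of $k$ is then an ordinary flip of $T^\circ$. The signed adjacency matrix $(\beta_{jk})$ mutates under flips. Twins have equal rows and equal columns.

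An *orbifold* is such a surface with some punctures designated as *orbifold points*, each either a *cone point* or a *fold point*. A *triangulation* $T$ of the orbifold is a tagged triangulation of $\Sigma$ in which all orbifold points are enclosed. The twins at an orbifold point count as a single *pending arc* of $T$, which is flipped by flipping both twins. The other arcs are *standard*. We attach the following data to an arc $k$.

| $k$ | $Z_k(u)$ | $r_k=\deg Z_k$ | $d_k$ |
|---|---|---|---|
| standard | $1+u$ | 1 | 1 |
| pending at a cone point $o$ | $1+h_ou+u^2$ | 2 | 1 |
| pending at a fold point | $1+u$ | 1 | 2 |

The exchange matrix $B$ of $T$ has entries $b_{jk}=d_j\beta_{jk}$. Cone points are the orbifold points of [CS, BK, BKKOY]. Fold points, and cone points with $h_o=0$, are the two kinds of orbifold points of [FeST].

### 2.2 The algebra

Let $R$ be a commutative domain containing a unit $q^{1/2}$ and the elements $h_o$. The universal case is the polynomial ring $R=\mathbb Z[q^{\pm1/2}][h_o]$.

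Extend $B$ by arbitrary frozen rows to an integer matrix $\tilde B$ with columns $b_k$. Let $\Lambda$ be an integral skew-symmetric form such that, for some integer $\delta\neq0$,
$$\Lambda(b_k,m)=\delta m_k/d_k\qquad\text{for all } m \text{ and all } k\in T.$$
For connected $B$, every compatible form in the sense of [BZ] has this shape. Put $v=q^{\delta/2}$ and $v_k=v^{1/d_k}$. If $q^{1/2}=1$, no $\Lambda$ is needed and we put $v_k=1$.

The quantum torus has basis $X^m$, with $X^mX^{m'}=q^{\Lambda(m,m')/2}X^{m+m'}$. Write $Z_k=\sum_s Z_{k,s}u^s$. Mutation at $k$ [BZ, BCDX1] replaces $X_k=X^{e_k}$ by
$$X'_k=\sum_s Z_{k,s}\,X^{-e_k+r_k[-b_k]_++sb_k}.$$
It negates row $k$ and column $k$ of $\tilde B$, and otherwise sets
$$b'_{ij}=b_{ij}+r_k\big([\eta b_{ik}]_+b_{kj}+b_{ik}[-\eta b_{kj}]_+\big),\qquad \Lambda'(m,m')=\Lambda(E_\eta m,E_\eta m').$$
Here $E_\eta e_k=-e_k+r_k[\eta b_k]_+$ and $E_\eta e_i=e_i$ for $i\ne k$. The result does not depend on $\eta=\pm1$. Mutation is an involution and preserves compatibility. On $B$ it corresponds to the flip of $k$.

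### 2.3 The fence of an arc

A *tagged curve* is a tagged arc of $\Sigma$, or a loop that cuts out a once-punctured monogon and has both ends tagged alike. We represent each arc of the orbifold by a tagged curve:

* a standard arc, by itself;
* a pending arc at a cone point, by the loop around it, tagged as at its base point;
* a pending arc at a fold point $o$, by the twin that is plain at $o$.

Fix an oriented tagged curve $\gamma$ and an ideal triangulation $T^\circ$.

**Sides.** Each triangle has three *sides*, regarded as distinct even if two are glued. Let $s^+$ be the clockwise successor of the side $s$. On the free abelian group generated by all sides, define a skew form by $\{s,s^+\}=1$, with sides of different triangles orthogonal.

Identify each arc with the sum of its two sides, and let $N$ be the span of the arcs. Put $f_\rho=\rho+\ell$ for a radius $\rho$ with loop $\ell$, and $f_\tau=\tau$ for all other arcs. A radius is orthogonal to $N$, so $\{f_j,f_k\}=\beta_{jk}$.

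**The curve $L$.** Follow $\gamma$ towards either end. Instead of arriving at the marked point, turn around it, keeping it on the right if the end is plain and on the left if it is notched. Continue forever, or until the boundary is reached. This gives a simple curve $L$. Put it in minimal position, so that it never leaves a triangle through the side by which it entered.

Number the *crossings* of $L$ with $T^\circ$, including any boundary endpoints, by consecutive integers. Crossing $i$ lies on $\tau_i$, and *segment* $i+\frac12$ joins crossings $i$ and $i+1$.

Each segment joins two sides $s,s^+$. Declare its crossing at $s$ to be smaller than its crossing at $s^+$. Thus $i\prec i+1$ for a left turn and $i\succ i+1$ for a right turn. This defines a fence poset. A *state* is a finite order ideal containing no boundary crossing.

For an interior crossing $i$, put $\varepsilon_i=1$ at a peak, $-1$ at a valley, and $0$ otherwise. Only finitely many $\varepsilon_i$ are nonzero. Define a linear form $g$ on $N$ by
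$$g(\tau)=\sum_{\tau_i=\tau}\varepsilon_i .$$

For a state $I$ and a segment $j$, let $w_j=w_j(I)$ be the sum of those of its two sides whose crossing lies in $I$. Put
$$n(I)=\sum_{i\in I}\tau_i=\sum_jw_j,$$
$$\nu(I)=\sum_{i\in I}\ \sum_{i':\,\tau_{i'}=\tau_i}\operatorname{sgn}(i'-i)\,\varepsilon_{i'}\;+\;\sum_{j<j'}\{w_j,w_{j'}\}.\tag{1}$$
We call the two sums in (1) the *linear* and *quadratic* parts. Reversing $\gamma$ preserves the poset and negates $\nu$.

### 2.4 The states that are counted

Now let $\gamma$ represent an arc of the orbifold, and let $T$ be a triangulation of the orbifold. Choose $\Pi$ containing no orbifold point. Change the tags of $\gamma$ at $\Pi$, and apply §2.3 to $T^\circ$.

Suppose the terminal end is notched at a puncture $p$, at which $T^\circ$ has $D$ arc ends. Then the fence ends in a maximal chain $c\prec c+1\prec\cdots$. This chain has a first element because $\gamma$ is not contractible to $p$. All its segments turn around $p$, so $c$ is an interior crossing, and hence a valley. Consider the condition
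$$c+D\notin I,\qquad\text{and}\qquad c+D-1\in I\ \Rightarrow\ c-1\in I.\tag{A}$$
A notched initial end has the mirror image of this condition. A state is *admissible* if it satisfies (A) at each notched end.

This definition is modified in one *exceptional case*: both ends are notched and the two chains share their valley, say $c=0$. Let $D'$ be the number of arc ends at the initial puncture. The admissible states are then $\varnothing$, $[1-D',D]$, and the intervals
$$[-x,y],\qquad 0\le x<D',\quad 0\le y<D,\tag{2}$$
other than $[1-D',0]$ and $J$. Here $J=[0,D-1]$, unless $\tau_0$ is the loop around an orbifold point. In that case we take $J=[-2,D-3]$ if crossing $0$ leaves the monogon, and use the mirror image of this rule if it enters.

Call an orbifold point *passive* if it is not an endpoint of $\gamma$. All cone points are passive. For a passive fold point $o$ put $h_o=v^{1/2}+v^{-1/2}$.

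Since $L$ is simple, each of its *visits* to the monogon around a passive point consists of three crossings, on $\ell\prec\rho\prec\ell$. Let $\mathcal J$ be the set of admissible states that meet no such visit in exactly two crossings. Let $h(I)$ be the product of the $h_o$ over all such visits that meet $I$ in exactly one crossing.

Finally, define $\bar n(I),\bar g\in\mathbb Z^T$. To obtain $\bar n(I)$, expand $n(I)$ in the basis $(f_\tau)$ and add the two coordinates of each pending arc. Put $\bar g_k=g(f_k)$ for standard $k$, and $\bar g_k=(g(f_\rho)+g(f_\ell))/r_k$ for a pending arc with twins $\rho,\ell$.

### 2.5 Statement

**Theorem 1.** *Let $T$ be any triangulation of an orbifold, with a quantum seed as in §2.2. Let $X_\gamma$ be the cluster variable attached to an arc $\gamma$ by any sequence of flips from $T$. Then*
$$X_\gamma=\sum_{I\in\mathcal J}h(I)\,v^{\nu(I)}\,X^{\tilde g+\tilde B\bar n(I)}.\tag{3}$$
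*Here $\tilde g_k=\bar g_k$ for $k\in T$, and $\tilde g_i=-\min_{I\in\mathcal J}(\tilde B\bar n(I))_i$ for frozen $i$.*

**Corollary.** *In the universal case, every quantum cluster monomial has coefficients in $\mathbb Z_{\ge0}[q^{\pm1/2}][h_o]$ in every seed. In particular, for $h_o=2\cos(\pi/p_o)$ with $p_o\ge2$, the coefficient of each $q^{a/2}X^m$ is nonnegative.*

The corollary follows by multiplying the expansions (3).

Suppose that all punctures of $\Sigma$ are cone points. Delete the radius crossings and the crossings that lie in no state. What remains is the fence of the snake graph of $\gamma$, and $\mathcal J$ becomes its set of order ideals. These correspond to perfect matchings [MSW2], and $h(I)$ records the matched edges of weight $h_ox_\ell$. With $q=1$ and principal coefficients, (3) is thus the formula of [BK], up to the orientation convention.

**Example.** Take a monogon with two cone points and $b_{12}=1$. The arc with $\bar g=-e_1$ has interior crossings
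$$\ell_2\succ\rho_2\succ\ell_2\succ\ell_1\prec\rho_1\prec\ell_1\prec\ell_2\prec\rho_2\prec\ell_2 .$$
There are 13 states in $\mathcal J$, and
$$\sum_{I\in\mathcal J} h(I)v^{\nu(I)}y^{\bar n(I)}=1+h_1y_1Z_2(y_2)+y_1^2\,Z_2(vy_2)\,Z_2(v^{-1}y_2).$$

## 3. A mutation criterion

For an integer $\alpha\ge0$ put
$$Z_k^{(\alpha)}(u)=\prod_{i=1}^{\alpha}Z_k(v_k^{2i-1-\alpha}u),\qquad Z_k^{(-\alpha)}=1/Z_k^{(\alpha)}.$$
These expressions are unchanged when $v_k$ is replaced by $v_k^{-1}$. Concatenating or cancelling factors gives, for all integers $\alpha,\alpha'$,
$$Z_k^{(\alpha+\alpha')}(u)=Z_k^{(\alpha)}(v_k^{-\alpha'}u)\,Z_k^{(\alpha')}(v_k^{\alpha}u).\tag{4}$$

Let $T'$ be the flip of $T$ at $k$. Denote the standard bases of $\mathbb Z^T$ and $\mathbb Z^{T'}$ by $(f_j)$ and $(f_j')$. For $\eta=\pm1$ define
$$\varphi_\eta(f_k)=-f'_k,\qquad \varphi_\eta(f_j)=f'_j+r_k[-\eta b_{kj}]_+f'_k\quad(j\neq k).$$

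Consider pairs $(g,F)$, where $g\in\mathbb Z^T$ and $F=\sum F_ny^n$ is a formal sum with finitely many terms on each coset $C$ of $\mathbb Zf_k$. Write $(g,F)\xrightarrow{\eta}(g',F')$ if
$$g'_k=-g_k,\qquad g'_j=g_j+r_k[\eta b_{jk}]_+g_k\quad (j\ne k),\tag{M1}$$
and, for every such coset,
$$F'|_{\varphi_\eta C}=Z_k^{(\alpha)}(y^{\eta f'_k})\;\varphi_\eta(F|_C),\qquad\text{where }\alpha=g_k+(Bn)_k\text{ for }n\in C.\tag{M2}$$
This relation is equivalent to $(g',F')\xrightarrow{-\eta}(g,F)$ for the reverse flip, which replaces $\varphi_\eta$ by its inverse and $\alpha$ by $-\alpha$.

**Lemma 2.** *Suppose $(g,F)\xrightarrow{\eta}(g',F')$, where $F,F'$ are Laurent polynomials over $R$. If $\tilde g$ has mutable part $g$, then $\tilde g'=E_\eta\tilde g$ has mutable part $g'$, and*
$$\sum_nF_nX^{\tilde g+\tilde Bn}=\sum_nF'_nX'^{\,\tilde g'+\tilde B'n}.$$

*Proof.* The first claim is (M1). Write $E=E_\eta$, $t=v_k^{-\eta}$ and $U=X^{-\eta b_k}=X'^{\,\eta b'_k}$. If $m_k=\alpha$, compatibility gives
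$$X^{m-s\eta b_k}=X^m(t^\alpha U)^s,\qquad X'^{\,Em+s\eta b'_k}=X'^{\,Em}(t^\alpha U)^s,\qquad UX'^{\,Em}=t^{2\alpha}X'^{\,Em}U.$$
We claim that, in the skew field of fractions,
$$X^m=X'^{\,Em}\,Z_k^{(\alpha)}(t^\alpha U).$$
This is clear if $m_k=0$. For $m=e_k$ it is the exchange relation of the reverse mutation, since $Z_k$ is palindromic. By (4) and the commutation rule, the $m$ for which it holds form a subgroup. This proves the claim.

The mutation rule for $\tilde B$ says that $E\tilde B=\tilde B'\varphi_\eta$. Write $F|_C=y^nP(y^{-\eta f_k})$ and $m=\tilde g+\tilde Bn$. The contribution of $C$ to the left side is
$$X^mP(t^\alpha U)=X'^{\,Em}\,(Z_k^{(\alpha)}P)(t^\alpha U).$$
By (M2), this is the contribution of $\varphi_\eta C$ to the right side. ∎

## 4. The sum over all states under a flip

In §§4–6 we treat orbifold points as ordinary punctures. The relation $\xrightarrow{\eta}$ then refers to $B=\beta$, $Z_k=1+u$ and $v_k=v$. We use the basis $(f_\tau)$ of $N$ and put $g_j=g(f_j)$, so (M1) reads $g'\circ\varphi_\eta=g$.

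For any tagged curve $\gamma$ and ideal triangulation $T^\circ$, put
$$\operatorname{wt}(I)=v^{\nu(I)}y^{n(I)},\qquad\Theta=\sum_{\text{all states }I}\operatorname{wt}(I).$$
Outside a fixed finite set of crossings, a state consists of initial pieces of the notched chains. If $k$ is not a radius, no two consecutive crossings lie on $k$. Hence only finitely many states have $n(I)$ in a given coset of $\mathbb Zk$.

**Proposition 3.** *Flip an arc $k\in T^\circ$ that is not a radius. Then $(g,\Theta)\xrightarrow{\eta}(g',\Theta')$ for every $\eta$ with $\eta g(k)\ge0$.*

*Proof.* Let $a_1,\dots,a_4$ be the sides of the quadrilateral around $k$, in clockwise order. Label them so that the triangles are $(k,a_1,a_2)$, $(k,a_3,a_4)$ before the flip, and $(k',a_2,a_3)$, $(k',a_4,a_1)$ after it.

The crossings not on $k$ are unaffected by the flip, and they cut $L$ into pieces. Call the pieces in the quadrilateral *passes*, and order them along $L$.

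A pass joining $a_2$ and $a_4$ has a peak on $k$, and one joining $a_1$ and $a_3$ has a valley on $k$. Since $L$ is simple, these two types cannot both occur. The flip interchanges peaks and valleys on the diagonal. By reversing the flip if necessary, it therefore suffices to treat $\eta=+1$, assuming that no pass joins $a_1$ and $a_3$. The possible passes $P$ are then as follows.

| type | before | after | $\varepsilon_P$ |
|---|---|---|---|
| I (also with $a_3,a_4$) | $a_1\prec a_2$ | $a_1\prec k'\prec a_2$ | 0 |
| II (also with $a_4,a_1$) | $a_2\prec k\prec a_3$ | $a_2\prec a_3$ | 0 |
| III | $a_2\prec k\succ a_4$ | $a_2\succ k'\prec a_4$ | 1 |

**Step 1: the lattice map.** Define $\varphi$ by
$$k\mapsto-k',\qquad a_2\mapsto a_2+k',\qquad a_4\mapsto a_4+k',$$
fixing all other sides not on $k$. Up to skew-symmetry, the nonzero pairings in the quadrilateral are
$$\{a_1,a_2\}=\{a_3,a_4\}=1,\quad\{a_i,k\}=(-1)^i\quad\text{before the flip},$$
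$$\{a_2,a_3\}=\{a_4,a_1\}=1,\quad\{k',a_i\}=(-1)^i\quad\text{after the flip}.$$
These show that $\varphi$ preserves the skew form.

We check that $\varphi|_N=\varphi_{+}$. If an arc $j\neq k$ does not carry two adjacent sides $a_i$, then $\varphi(j)=j+[\{j,k\}]_+k'$. This gives the required value of $\varphi(f_j)$, including for radii of triangles outside the quadrilateral.

If $j$ carries two adjacent sides, then $\beta_{jk}=0$ and $\varphi(j)=j+k'$. Either $j$ is a radius before the flip, with $f_j=j+k$ and $f_j'=j$, or it is a radius after the flip, with $f_j=j$ and $f'_j=j+k'$. In both cases $\varphi(f_j)=f'_j$, as required.

By the table, the flip raises $\varepsilon$ by $1$ at each interior end of a pass of type III. It makes no other change to $\varepsilon$ off the diagonal. Also $g'(k')=-g(k)$. Hence $g'\circ\varphi=g$.

**Step 2: one pass.** Fix a finite set $x$ of interior crossings not on $k$, respecting the order relations outside the quadrilateral. We compare the states, before and after the flip, whose part off the diagonal is $x$.

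For a pass $P$, let $x_P$ be the sum of its end sides whose crossing is in $x$. Let $\mu_P$ count how many of $a_2,a_4$ occur in $x_P$. Let $t_P=1$ if $P$ has a crossing on $k$ that belongs to the state, and $t_P=0$ otherwise. Define $t'_P$ likewise for $k'$. Given $x$, these choices are independent for different passes. Summing over the allowed values, put
$$A_P(u)=\sum_{t_P}u^{\mu_P-t_P},\qquad A'_P(u)=\sum_{t'_P}u^{t'_P},\qquad\alpha_P=\varepsilon_P+\{k,x_P\}.$$

| type | $x_P$ | $A_P$ | $A'_P$ | $\alpha_P$ |
|---|---|---|---|---|
| I, II | $0$ | $1$ | $1$ | $0$ |
| I | $a_1$ | $1$ | $1+u$ | $1$ |
| I | $a_1+a_2$ | $u$ | $u$ | $0$ |
| II | $a_2$ | $1+u$ | $1$ | $-1$ |
| II | $a_2+a_3$ | $1$ | $1$ | $0$ |
| III | $0$ | $1$ | $1+u$ | $1$ |
| III | $a_2$ or $a_4$ | $u$ | $u$ | $0$ |
| III | $a_2+a_4$ | $u+u^2$ | $u$ | $-1$ |

For the remaining values of $x_P$, both sums are empty. Thus in all cases
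$$A'_P=(1+u)^{\alpha_P}A_P.\tag{5}$$
All but finitely many passes belong to the first row.

**Step 3: the powers of $v$.** The two segments of a pass lie in different triangles, so they pair to zero. Let $\operatorname{sgn}(P'-P)$ refer to the order of passes. Then (1) becomes
$$\nu=\nu_0+\sum_{P,P'}\operatorname{sgn}(P'-P)\,t_P\,\varepsilon_{P'}+\sum_{P<P'}\{x_P+t_Pk,\;x_{P'}+t_{P'}k\},$$
$$\nu'=\nu_0+\sum_{P,P'}\operatorname{sgn}(P'-P)\,(\mu_P-t'_P)\,\varepsilon_{P'}+\sum_{P<P'}\{x_P+t'_Pk',\;x_{P'}+t'_{P'}k'\},$$
with the same constant $\nu_0$, which depends only on $x$.

The terms containing $\mu_P$ record the change of $\varepsilon$ found in Step 1. To see this, let $P'$ have type III, with end crossing $i'$ on the side $s\in\{a_2,a_4\}$. The crossings $i\in x\setminus\{i'\}$ on the same arc correspond bijectively to the passes $P\ne P'$ for which $s$ occurs in $x_P$. Under this bijection $\operatorname{sgn}(i'-i)=\operatorname{sgn}(P'-P)$.

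Regard the two expressions as functions of finitely supported integer sequences $(t_P)$ and $(t'_P)$. Since $\varphi$ preserves the form, they agree under the substitution $t'_P=\mu_P-t_P$. Since $\{k',k'\}=0$, the function $\nu'$ is affine. As $\{k',x_P\}=-\{k,x_P\}$, the coefficient of $t'_P$ in $\nu'$ is
$$\theta_P=\sum_{P'<P}\alpha_{P'}-\sum_{P'>P}\alpha_{P'}.$$

Put $u=y^{k'}$. It follows that the contributions of $x$ to $\varphi(\Theta)$ and to $\Theta'$ are a common monomial times $\prod_PA_P(v^{\theta_P}u)$ and $\prod_PA'_P(v^{\theta_P}u)$, respectively. By (5), the second contribution is the first multiplied by $\prod_P(1+v^{\theta_P}u)^{\alpha_P}$. Since $|\alpha_P|\le1$, repeated use of (4) gives
$$\prod_P(1+v^{\theta_P}u)^{\alpha_P}=Z_k^{(\alpha)}(u),\qquad\alpha=\sum_P\alpha_P=g(k)+\{k,n(I)\}.$$
Summing over the sets $x$ that belong to a given coset proves (M2). ∎

## 5. Notched ends

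Number the corners at a puncture $p$ counterclockwise by $1,\dots,D$, starting anywhere. Corner $t$ has sides $l_t$ and $u_t=l_t^+$, and $u_t$ is glued to $l_{t+1}$, with indices modulo $D$. Put
$$\kappa_t=l_t+u_t,\qquad n_p=\sum_t\kappa_t\in N.$$
Thus $n_p$ is the sum of the arcs at $p$, counted with multiplicity. For a sequence of vectors, write $W(x_1,\dots,x_m)=\sum_{i<j}\{x_i,x_j\}$.

**Lemma 4.**

1. *$\{N,n_p\}=0$, and $\varphi(n_p)=n'_p$ in Proposition 3.*
2. *$g(n_p)$ is the number of plain ends of $\gamma$ at $p$ minus the number of notched ends at $p$.*
3. *$W(u_D,\kappa_1,\dots,\kappa_{D-1},l_D)=-1$.*

*Proof.* (1) For every side $s$,
$$\{s,\kappa_t\}=\mathbf 1(s=l_t)-\mathbf 1(s=u_t).\tag{6}$$
Each end of an arc at $p$ accounts for one $u_t$ and one $l_{t+1}$, so the arc is orthogonal to $n_p$. A small circle around $p$ has only passes of types I and II. The second claim therefore follows from $\varphi(a_1+a_2)=a_1+k'+a_2$ and $\varphi(a_2+k+a_3)=a_2+a_3$.

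(2) Put $\psi_j=1$ or $-1$ if segment $j$ turns left or right, respectively, around a corner at $p$. Put $\psi_j=0$ otherwise. Checking the four possible pairs of turns gives
$$\varepsilon_i\cdot\#\{\text{ends of }\tau_i\text{ at }p\}=\psi_{i-1/2}-\psi_{i+1/2}.$$
The sum over $i$ telescopes to the stated value.

(3) By (6),
$$W(\kappa_1,\dots,\kappa_D)=\sum_{t,t'}\operatorname{sgn}(t'-t)\,\mathbf 1(u_t=l_{t'}).$$
A coincidence $u_t=l_{t'}$ comes from an arc with both ends at $p$. Suppose the ends of such an arc follow the corners $t<t'$. Then $u_t=l_{t'+1}$ and $u_{t'}=l_{t+1}$. These corners are not cyclically adjacent, because the two sides of a corner are distinct. So the arc contributes $1-1=0$ if $t'<D$, and $-2$ if $t'=D$.

Thus $W(\kappa_1,\dots,\kappa_D)=-2\chi$, where $\chi=1$ if the arc carrying $u_D$ has both ends at $p$, and $\chi=0$ otherwise. Moving $u_D$ to the front adds
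$$2\sum_{t<D}\{u_D,\kappa_t\}+\{u_D,l_D\}=2\chi-1.\qquad∎$$

Suppose the terminal end of $\gamma$ is notched at $p$, and $\gamma$ has $\omega\in\{1,2\}$ ends at $p$. Put $\zeta_+=v^{\omega-2}y^{n_p}$. For a notched initial end, with its own $p$ and $\omega$, put $\zeta_-=v^{2-\omega}y^{n_p}$. For a plain end put $\zeta_\pm=0$. Define
$$F=(1-\zeta_+)(1-\zeta_-)\,\Theta .$$
By Lemma 4(1), multiplication by $\zeta_\pm$ does not change the number $\alpha$ in (M2), and it commutes with $\varphi$. Hence **Proposition 3 also holds with $F$ in place of $\Theta$.**

**Lemma 5.** *Let the terminal end be notched. For a state $I$ write $I\cap[c,\infty)=[c,b-1]$ with $b\ge c$, and put $S_+I=I\cup[b,b+D-1]$. Then $S_+$ is a bijection from all states onto the states violating* (A)*, and*
$$\operatorname{wt}(S_+I)=\zeta_+\operatorname{wt}(I).$$
*The mirror statement holds at a notched initial end, with a map $S_-$ and the factor $\zeta_-$.*

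*Proof.* The states with $b>c$ map bijectively onto those containing $c+D$. The states with $b=c$ omit $c-1$. They map bijectively onto the states that contain $c+D-1$ but neither $c+D$ nor $c-1$. This proves the first claim.

Number the corners at $p$ so that segment $b+\frac12$ cuts corner 1. The vectors $w_j$ for $j=b-\frac12,\dots,b+D-\frac12$ increase by
$$u_D,\ \kappa_1,\ \dots,\ \kappa_{D-1},\ l_D,$$
respectively. So $n$ increases by $n_p$. The change in $\nu$ has three parts.

* All nonzero $\varepsilon_{i'}$ have $i'\le c$. So the linear part increases by $-g(n_p)+\varepsilon_b=\omega-\mathbf 1(b=c)$.
* The pairings of the old vectors with the increments sum to $\{n(I),n_p\}-\{w_{b-1/2}(I),u_D\}=-\mathbf 1(b>c)$. Indeed, $w_{b-1/2}(I)$ is $l_D$ if $b>c$, and $0$ if $b=c$.
* The pairings among the increments sum to $-1$, by Lemma 4(3).

The total is $\omega-2$. Reversing $\gamma$ negates $\nu$, which gives the mirror statement. ∎

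**Lemma 6.** *In the setting of §2.4, $F=\sum_{I\text{ admissible}}\operatorname{wt}(I)$.*

*Proof.* If at most one end is notched, this is immediate from Lemma 5. Suppose both are notched, with valleys $c'<c$. The condition at the initial end involves only crossings $\le c'+1<c$, so $S_+$ does not affect it. We may therefore apply Lemma 5 at the two ends in turn.

In the exceptional case the nonempty states are all intervals $[-x,y]$ with $x,y\ge0$. On these, $S_+$ adds $D$ to $y$ and $S_-$ adds $D'$ to $x$. Hence
$$F=(1-\zeta_+)(1-\zeta_-)+\sum_{I\text{ as in (2)}}\operatorname{wt}(I).$$
Applying $S_+$, $S_-$ and $S_+S_-$ to $\varnothing$ gives
$$\zeta_+=\operatorname{wt}[0,D-1],\qquad\zeta_-=\operatorname{wt}[1-D',0],\qquad\zeta_+\zeta_-=\operatorname{wt}[1-D',D].$$
This proves the lemma unless $\tau_0$ is the loop $\ell$ around an orbifold point.

In that case we may assume that crossing $0$ leaves the monogon. Both chains turn around the base point $p$ of $\ell$. So $D=D'\ge4$, $\omega=2$ and $\zeta_+=y^{n_p}$. The interval $J=[-2,D-3]$ belongs to (2) and differs from $[1-D,0]$. It remains to show that $\operatorname{wt}(J)=y^{n_p}$.

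Let segment $\frac12$ cut corner 1, so that corners $D-1$ and $D$ lie in the monogon. The nonzero vectors $w_j(J)$ are, in order,
$$u_{D-2},\ \kappa_D,\ \kappa_{D-1},\ \kappa_1,\ \dots,\ \kappa_{D-3},\ l_{D-2}.$$
Their sum is $n_p$. This is a sequence as in Lemma 4(3), with $\kappa_{D-1}$ and $\kappa_D$ interchanged. By (6), $\{\kappa_{D-1},\kappa_D\}=-1$, so the quadratic part of $\nu(J)$ is $-1+2=1$. The linear part has a single nonzero term, with $i=-2$ and $i'=0$, and this term is $-1$. Hence $\nu(J)=0$. ∎

## 6. Changing tags

**Lemma 7.** *Let $p$ be enclosed by a self-folded triangle with radius $\rho$ and loop $\ell$. Let $\iota$ be the involution of $N$ that exchanges $f_\rho$ and $f_\ell$ and fixes the other $f_\tau$. Let $\gamma^*$ be $\gamma$ with its tags at $p$ changed. Then*
$$g^*=g\circ\iota,\qquad F^*=\iota(F).$$
*If $\gamma$ has no end at $p$, and a state contains exactly one crossing on $\ell$ of some visit to the monogon, then adding or removing the middle crossing of that visit preserves $\nu$.*

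*Proof.* We have $\iota(\ell)=\ell+\rho$ and $\iota(\rho)=-\rho$. We may assume that $\gamma$ has no notched end at $p$.

Each visit to the monogon either has the form $\ell\prec\rho\prec\ell$, or is an *end visit*. Read towards the end, an end visit has the form
$$\ell\prec\rho\succ\rho\succ\cdots\ \text{ for }\gamma,\qquad\qquad\ell\succ\rho\prec\rho\prec\cdots\ \text{ for }\gamma^*.$$
The two fences are otherwise the same. In each end visit, passing from $\gamma$ to $\gamma^*$ raises $\varepsilon$ by $1$ at the crossing on $\ell$, and changes it from $1$ to $-1$ at the first crossing on $\rho$. All other crossings on $\rho$ have $\varepsilon=0$. This gives $g^*=g\circ\iota$.

For a state and a visit $V$, let $x_V$ and $y_V$ count the crossings of $V$ in the state that lie on $\ell$ and on $\rho$. For a visit $\ell\prec\rho\prec\ell$, the possible pairs $(x_V,y_V)$ are
$$(0,0),\quad(1,0),\quad(1,1),\quad(2,1).$$
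For an end visit of $\gamma$ they are $(0,0)$ and $(1,0)$.

Multiply $\Theta^*$ by the factors $1-\zeta_\pm$ of the ends at $p$. Two such ends have distinct valleys. By Lemma 5 with $D=1$, the product is the sum over the states of $\gamma^*$ in which each end visit has pair $(0,0)$ or $(1,1)$. The substitution $y_V\mapsto x_V-y_V$, made in all visits, is therefore a bijection from the states of $\gamma$ to these states. It sends $n$ to $\iota n$. We show that it preserves $\nu$.

*Quadratic part.* Let $s_0,s_1,s_2$ be the sides of the self-folded triangle in clockwise order, with $s_0$ on $\ell$. The vectors $w_j$ of a visit $V$ sum to $x_Vs_0+y_V(s_1+s_2)$. Since $\{s_0,s_1+s_2\}=0$, the total pairing between two different visits is always zero.

Within $V$, the state changes only if $x_V=1$. If $y_V=0$, only one $w_j$ is nonzero. If $y_V=1$, the nonzero vectors are $s_0+s_1$ and $s_2$, or $s_0+s_2$ and $s_1$. In either case they pair to zero.

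*Linear part.* Only terms whose $i'$ lies in an end visit $V'$ can change. For a visit $V\ne V'$, the terms with $i\in V$ change in total by
$$\pm\big(x_V-(x_V-y_V)-y_V\big)=0.$$
For $V=V'$, the only candidate terms have $i=i'$, and they vanish.

So the bijection preserves $\nu$. Any remaining factor $1-\zeta_\pm$ belongs to a puncture $p'\neq p$ and is the same for $\gamma$ and $\gamma^*$. It is fixed by $\iota$, because $n_{p'}$ involves $\ell$ and $\rho$ only through $2\ell+\rho$. Thus $F^*=\iota(F)$.

If there are no end visits, the same computation applies to a change in a single visit. This proves the last assertion. ∎

For a tagged triangulation of $\Sigma$, define $(g,F)$ by choosing $\Pi$, changing the tags of $\gamma$ at $\Pi$, and computing in $T^\circ$. Label the basis $(f_\tau)$ by the corresponding tagged arcs. By Lemma 7 the result does not depend on $\Pi$. Every tagged flip is an ordinary flip for a suitable $\Pi$, so Proposition 3 for $F$ gives the following.

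**Proposition 8.** *For every tagged curve, every tagged flip at an arc $k$, and every $\eta$ with $\eta g(f_k)\ge0$, we have $(g,F)\xrightarrow{\eta}(g',F')$.*

## 7. Proof of Theorem 1

Fix the oriented arc $\gamma$ of the orbifold. For each orbifold point choose $z_o$ as follows:

* at a cone point, $z_o$ is an indeterminate, and we identify $h_o$ with $z_o+z_o^{-1}$;
* at a passive fold point, $z_o=v^{1/2}$;
* at a fold point that is an endpoint of $\gamma$, $z_o=1$.

For a triangulation $T$ of the orbifold, $F$ is a Laurent polynomial by Lemma 6. Let $\bar F$ be obtained from it by substituting
$$y^{f_\rho}\mapsto z_o\,y^{f_k},\qquad y^{f_\ell}\mapsto z_o^{-1}y^{f_k}\tag{7}$$
for each pending arc $k$ with twins $\rho,\ell$ at $o$. Interchanging the twins in (7) does not change $\bar F$. This follows from Lemma 7 if $o$ is passive, and is trivial otherwise.

### Step 1. The positive form of $\bar F$

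We claim that
$$\bar F=\sum_{I\in\mathcal J}h(I)\,v^{\nu(I)}y^{\bar n(I)}.\tag{8}$$

Under (7), a visit to a passive point with $0,1,2,3$ crossings in $I$ contributes
$$1,\qquad z_o^{-1}y^{f_k},\qquad z_oy^{f_k},\qquad y^{2f_k},$$
respectively. Call the passage between one and two crossings a *toggle*. Toggles in different visits commute, and they preserve $\nu$ by Lemma 7. So (8) follows from Lemma 6 once we know that toggles preserve admissibility.

*The non-exceptional case.* Condition (A) involves only the crossings $c-1$, $c+D-1$ and $c+D$. We show that none of them is the middle crossing of a visit to a passive point.

The crossings $c$ and $c+D$ traverse the same arc in the same direction. Since $c$ is a valley, this arc is not the radius of a passive point. So $c+D$ is not a middle crossing.

Suppose that $c-1$ or $c+D-1$ is one. Then $c$ leaves the monogon through its loop $\ell$, and $c-2\succ c-1\succ c$ is a visit. This visit turns right twice, so the orbifold point is on its left. Hence crossing $c-2$ lies on $\ell$ between crossing $c$ and the endpoint of $\ell$ to the left of $c$.

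After $c$, the curve turns left forever. Follow $L$ backwards from $c-2$. This part starts inside the corner cut off by segment $c+\frac12$. It can neither cross that segment nor return through the side by which it entered. So it cuts off the same corner, closer to the vertex. By induction it also turns left forever. The initial end is therefore notched with the same valley $c$. This is the exceptional case, a contradiction.

*The exceptional case.* The crossings $0$, $D$ and $-D'$ lie on $\tau_0$, so they are not middle crossings. Hence the family (2) is stable under toggles.

Each of the intervals $[1-D',D]$, $[1-D',0]$ and $J$ is bounded by two segments adjacent to crossings on $\tau_0$. If $\tau_0$ is the loop around an orbifold point, our choice of $J$ puts all these segments in the triangle outside that loop, which is not self-folded. In every case, then, these segments lie outside the monogons of passive points. So these three intervals, like $\varnothing$, admit no toggle. This proves (8).

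### Step 2. The mutation rule

We claim that for every flip of an arc $k$ of the orbifold there is a sign $\eta$ with $(\bar g,\bar F)\xrightarrow{\eta}(\bar g',\bar F')$, where the relation now refers to the data of §2.1.

For standard $k$, this follows by applying (7) to Proposition 8. We use that twins have equal rows and columns in $\beta$, and that $2/r_j=d_j$ for pending $j$.

Let $k$ be pending at $o$, with twins $k_1,k_2$. Since $f_{k_1}-f_{k_2}=\pm n_o$, Lemma 4(2) shows that $g(f_{k_1})-g(f_{k_2})$ is $0$ if $o$ is passive, and $\pm1$ otherwise. So we can choose $\eta$ with $\eta g(f_{k_i})\ge0$ for both $i$.

As $\beta_{k_1k_2}=0$, flipping $k_1$ changes neither $g(f_{k_2})$ nor column $k_2$ of $\beta$. We may thus apply Proposition 8 twice with the same $\eta$. The composite lattice map is
$$f_{k_i}\mapsto-f'_{k_i},\qquad f_j\mapsto f'_j+[\eta\beta_{jk}]_+(f'_{k_1}+f'_{k_2}).$$
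It induces $\varphi_\eta$ on $\mathbb Z^T$, because $r_kd_k=2$. The two values $g(f_{k_i})$ change sign, and every other $g(f_j)$ increases by $[\eta\beta_{jk}]_+r_k\bar g_k$. This gives (M1).

In (7), assign $z_o,z_o^{-1}$ to $k_1,k_2$ before the flip, and $z_o^{-1},z_o$ after it. Then (7) intertwines the composite map with $\varphi_\eta$.

Let $Q^{(\alpha)}$ denote $Z^{(\alpha)}$ for the polynomial $1+u$ and the parameter $v$. On each coset, the two flips together multiply by
$$Q^{(\alpha_1)}(z_o^{-\eta}u)\,Q^{(\alpha_2)}(z_o^{\eta}u),\qquad u=y^{\eta f'_k},\quad\alpha_i=g(f_{k_i})+\{f_{k_i},n\}.\tag{9}$$
The number $\alpha$ in (M2) equals $(\alpha_1+\alpha_2)/r_k$. We must show that (9) equals $Z_k^{(\alpha)}(u)$. Since $|\alpha_1-\alpha_2|\le1$, we may assume $\alpha_1,\alpha_2\ge0$, taking inverses if necessary.

* *Cone point.* Here $\alpha_1=\alpha_2=\alpha$. The claim follows from $(1+z_ou)(1+z_o^{-1}u)=Z_k(u)$.
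* *Fold point.* Either $\alpha_1=\alpha_2$ and $z_o=v^{1/2}$, or $|\alpha_1-\alpha_2|=1$ and $z_o=1$. In both cases the factors of (9) interlace. They are $1+v^eu$ for $e=\frac{1-\alpha}2,\frac{3-\alpha}2,\dots,\frac{\alpha-1}2$. Their product is $Z_k^{(\alpha)}(u)$, since $v_k=v^{1/2}$.

This proves (M2). After clearing denominators, (8) shows that these are identities over $\mathbb Z[q^{\pm1/2}][h_o]$. They therefore hold over $R$.

### Step 3. Induction along the flips

Suppose first that $\gamma$ belongs to the triangulation. Choose $\Pi$ so that $\gamma$ becomes a plain arc of $T^\circ$. The curve $L$ crosses this arc and then turns only right towards either end. Its fence has a single peak, which lies on $\gamma$. From the peak it descends in both directions, forever or to the boundary.

So $\varnothing$ is the only state, and $g(\tau)=\mathbf 1(\tau=\gamma)$. For each of the three kinds of arc this gives $\bar g=e_\gamma$ and $\bar F=1$. This pair represents $X_\gamma=X^{e_\gamma}$ in that seed.

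Now follow the given sequence of flips back to $T$. By Step 2, Lemma 2 and (8), formula (3) holds in each seed along the way, for some vector $\tilde g$ with mutable part $\bar g$.

It remains to determine the frozen part of $\tilde g$. The recursion $\tilde g'=E_\eta\tilde g$ does not depend on $R$. So we may work with indeterminate $h_o$ over $\mathbb Z[q^{\pm1/2}]$, or over $\mathbb Z$ if $q^{1/2}=1$. Then (3) has no cancellation.

Fix a frozen index $i$. For each seed, the lowest exponent of $X_i$ extends to a valuation on the skew field. Let $\operatorname{val}$ and $\operatorname{val}'$ belong to adjacent seeds. The exchange relation shows that $\operatorname{val}'(X_k)=0$. Thus the two valuations agree on the monomials $X^m$, and $\operatorname{val}'\ge\operatorname{val}$ on the first quantum torus. By symmetry they agree on elements lying in both tori.

Hence $X_\gamma$ has valuation $0$ in every seed along the sequence. In the seed of $T$ this says that
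$$\tilde g_i+\min_{I\in\mathcal J}(\tilde B\bar n(I))_i=0,$$
which completes the proof. ∎
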